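\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}
\newcommand{\tJ}{\widetilde{J}^{\,n}}
\newcommand{\hJ}{\widehat{J}^{\,n}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tZ}{\widetilde{Z}}

\title{A short proof of the convolution theorem for estimating jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

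\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the jumps of a one-dimensional jump
diffusion sampled at the times $i/n$. Cl\'ement, Delattre and Gloter
proved a convolution theorem for this problem by means of Malliavin
calculus and of three LAMN expansions. We give a short proof of their
theorem, under weaker assumptions, in which no likelihood is expanded.
After a change of scale, the law of the model is absolutely continuous
with respect to that of a Brownian motion with additive jumps whose sizes
follow the Lebesgue measure. Translation invariance then shows that the
noise surrounding each jump is asymptotically independent of the data.
The argument also identifies the residual term of the convolution, and
shows that all efficient estimators are asymptotically equivalent.
\end{abstract}

\noindent\textit{Keywords:} convolution theorem, jump diffusion, Lamperti
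transform.

\section{Introduction}

Much of the inference on a discontinuous process observed at high
frequency goes through its jumps. They are not observed, since the
increment which contains a jump also contains some diffusive noise. The
usual remedy is to let the increment stand for the jump. This is what the
threshold method of Mancini \cite{Mancini09} does, and Jacod
\cite{Jacod08} has shown that the resulting error on functionals of the
jumps is of order $1/\sqrt n$, with a conditionally Gaussian limit.

Cl\'ement, Delattre and Gloter \cite{CDG} proved that one cannot do
better. Their model is
\begin{equation}\label{Emodel}
X_t=x_0+\int_0^t b(s,X_s)\dd s+\int_0^t a(s,X_s)\dd W_s
+\sum_{T_k\le t}c(X_{T_k-},\Lambda_k),\qquad t\in[0,1],
\end{equation}
with random jump times $T_k$ and random marks $\Lambda_k$. Let $J$ be the
vector of the jumps and let $\tJ$ be an estimator based on
$(X_{i/n})_{0\le i\le n}$. Their main result, Theorem~2.1 of \cite{CDG},
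says that a limit in law of $\sqrt n(\tJ-J)$ always splits into the vector
\begin{equation}\label{EZ}
Z=\Bigl(\sqrt{U_k}\,a(T_k,X_{T_k-})N_k^-
+\sqrt{1-U_k}\,a(T_k,X_{T_k})N_k^+\Bigr)_k
\end{equation}
and a conditionally independent remainder. Here the $U_k$ are uniform on
$[0,1]$ and the $N_k^\pm$ are standard Gaussian.

The proof in \cite{CDG} is the only one we know of. It treats the marks as
parameters and establishes local asymptotic mixed normality (LAMN), using
Malliavin calculus and Gaussian bounds on transition densities. A
H\'ajek-type argument follows. As the jumps depend on the hidden values
$X_{T_k-}$, the scheme has to be run again in two enlarged experiments,
and the conclusions are then combined. The later efficiency bound of Li,
Todorov and Tauchen \cite{LTT} for jump regressions also rests on LAMN.

We take a direct route. Let $\Delta^n$ be the vector of the increments of
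$X$ over the sampling intervals which contain a jump, and write
\begin{equation}\label{Esplit}
\sqrt n(\tJ-J)=\sqrt n(\Delta^n-J)+\sqrt n(\tJ-\Delta^n).
\end{equation}
The first term on the right is the noise, and its limit is $Z$. The second
is a function of the data and of the jump times. It is therefore enough to
show that \emph{the normalized Brownian increments around the jumps are
asymptotically independent of the data and of the jump times}. The reason
is elementary: if a noise $\delta$ is added to a jump $z$ ``distributed''
according to the Lebesgue measure, then $z+\delta$ is independent of
$\delta$. We show that the model has a density with respect to a measure
for which this independence is exact, and we approximate this density by a
continuous function.

Apart from basic measure theory and weak convergence, the proof uses
It\^o's formula, Girsanov's theorem for a bounded drift, and the
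Riemann--Lebesgue lemma. No result of \cite{CDG} is used. In particular
their LAMN property, which has its own interest, is bypassed and not
reproved.

The separate ingredients are not new. Reducing a jump diffusion to a
Brownian motion with jumps, by the Lamperti transform and Girsanov's
theorem, is standard in exact simulation \cite{CasRob,PJR}. Obtaining a
convolution from a flat prior is a classical idea: see the proof of
Proposition~8.4 in \cite{vdV}, and see \cite{Jeg81,HeuKla} for convolution
theorems in which averaging over the parameter replaces the regularity of
the estimator. The continuity of translations in $L^1$ already plays this
role in Proposition~5.2 of \cite{CDG}. Testing a limit against an
arbitrary integrable weight goes back to R\'enyi \cite{Renyi}. Our
contribution is to use the translation directly on the paths, where it
moves the Brownian noise into the jump and leaves the data unchanged.

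Section~\ref{SConv} contains the statement of the convolution theorem.
Section~\ref{SAdd} introduces the additive model and the independence
property. In Section~\ref{SEff} we check that the bound is attained, and
describe the estimators which attain it. All proofs are gathered in
Section~\ref{SProofs}.

\section{Convolution theorem}\label{SConv}

\subsection{Notation}

Let $(\Omega,\F,(\F_t)_{t\in[0,1]},\PP)$ be a filtered space satisfying
the usual conditions, and let $W$ be a standard $(\F_t)$-Brownian motion.
The jump times $T=(T_1,\dots,T_K)$ take their values in
\[
\mathcal T=\{t\in\R^K:\ 0<t_1<\dots<t_K<1\},
\]
and the marks $\Lambda=(\Lambda_1,\dots,\Lambda_K)$ in $\R^K$. The vectors
$T$ and $\Lambda$ are independent and $\F_0$-measurable, so that $W$, $T$,
$\Lambda$ are independent. The canonical space used in \cite{CDG} is of
this kind. The process $X$ is a real, adapted, c\`adl\`ag solution of
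\eqref{Emodel}, and
\[
J=(J_k)_{1\le k\le K},\qquad J_k=X_{T_k}-X_{T_k-}=c(X_{T_k-},\Lambda_k).
\]
An \emph{estimator} is a Borel function of $(X_{i/n})_{0\le i\le n}$.

The limits are defined on a product extension $\widetilde\Omega$ of
$\Omega$. It carries a vector $U$, uniform on $[0,1]^K$, and a vector
$N=(N^-,N^+)$ whose law is the standard Gaussian measure $\gamma$ on
$\R^{2K}$, with $\F$, $U$, $N$ independent. On $\widetilde\Omega$, the
vector $Z$ is given by \eqref{EZ}.

\subsection{Main result}

\subsubsection{Deterministic number of jumps}

We work under four assumptions.

\begin{itemize}
\item[H0] (\textit{Jump times}). The number $K\ge1$ is deterministic, and
$T$ has a Lebesgue density $f_T$.
\item[H1] (\textit{Smoothness}). The function $a$ is $\mathcal C^1$ on
$[0,1]\times\R$, with space derivative $a'$. The function $b$ is Borel and
locally bounded. The function $c$ is Borel, and $\theta\mapsto
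c(x,\theta)$ is $\mathcal C^1$ for each $x$, with derivative $\dot c$.
\item[H2] (\textit{Non-degeneracy}). One has $0<a(t,x)\le\overline a$ for
all $(t,x)$, where $\overline a$ is a constant.
\item[H3] (\textit{Random jump sizes}). The vector $\Lambda$ has a Lebesgue
density, and $\dot c$ does not vanish.
\end{itemize}

Assumptions H0 and H3 are those of \cite{CDG}, while H1 and H2 are implied
by the assumptions bearing these names there. We need neither higher
derivatives, nor bounds on the derivatives, nor the lower bound on
$|1+\partial_xc|$. The next statement thus contains Theorem~2.1 of
\cite{CDG}.

\begin{theo}\label{Tconv}
Suppose that \textup{H0--H3} hold. Consider estimators $\tJ\in\R^K$ whose
rescaled error $\sqrt n(\tJ-J)$ converges in law to a random vector $\tZ$.
Then there is a random vector $\tR$, on an extension of
$\widetilde\Omega$, such that
\[
\tZ\eqlaw\Bigl(\sqrt{U_k}\,a(T_k,X_{T_k-})N_k^-
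+\sqrt{1-U_k}\,a(T_k,X_{T_k})N_k^+\Bigr)_k+\tR
\]
and $N$ is independent of $\F\vee\sigma(U,\tR)$. In particular, $\tR$ and
$(N^-,N^+)$ are conditionally independent given $(T,\Lambda,W,U)$.
\end{theo}

The same argument applies to functions of the jumps. This gives
Proposition~2.1 of \cite{CDG}, whose proof is omitted there.

\begin{prop}\label{Pfunc}
Suppose that \textup{H0--H3} hold, and let $\Phi:\R^K\to\R$ be
$\mathcal C^1$. If $\widetilde\Phi^n$ are estimators and
$\sqrt n(\widetilde\Phi^n-\Phi(J))$ converges in law, then the limit has
the law of $\nabla\Phi(J)\cdot Z+\tR_\Phi$, where $N$ is independent of
$\F\vee\sigma(U,\tR_\Phi)$.
\end{prop}

\subsubsection{Random number of jumps}

In this paragraph only, $(T_k)_{k\ge1}$ and $(\Lambda_k)_{k\ge1}$ are two
independent $\F_0$-measurable sequences. The number
$K=\operatorname{card}\{k:T_k\le1\}$ is finite and
$0<T_1<\dots<T_K<1$. The sequences $U$, $N^-$, $N^+$ are infinite, and
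$J_k=Z_k=0$ for $k>K$. We recover Corollary~2.1 of \cite{CDG}.

\begin{coro}\label{Crandom}
Suppose that \textup{H1} and \textup{H2} hold, that $\dot c$ does not
vanish, and that $(T_1,\dots,T_K)$ and $(\Lambda_1,\dots,\Lambda_K)$ have
densities given $K$. Then the conclusion of Theorem~\ref{Tconv} holds for
estimators with values in $\R^{\mathbb N}$, endowed with the product
topology.
\end{coro}

\section{Asymptotic independence in an associated additive model}
\label{SAdd}

We first change the scale, so that the noise becomes additive. The Lamperti
transform
\[
F(t,x)=\int_{x_0}^x\frac{\mathrm dy}{a(t,y)}
\]
is $\mathcal C^{1,2}$ by H1 and H2. For each $t$, the function
$F(t,\cdot)$ is an increasing bijection of $\R$. Its inverse $G(t,\cdot)$
is jointly Borel, since $G(t,y)\le x$ if and only if $y\le F(t,x)$.
It\^o's formula gives
\begin{equation}\label{Eadd}
F(t,X_t)=B_t+\sum_{k=1}^K\xi_k1_{\{T_k\le t\}},
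\end{equation}
where
\[
B_t=W_t+\int_0^t\beta_s\dd s,\qquad
\beta_s=\Bigl(\partial_tF+\frac ba-\frac{a'}2\Bigr)(s,X_s),\qquad
\xi_k=F(T_k,X_{T_k})-F(T_k,X_{T_k-}).
\]
The variables $T$, $B$, $\xi$ are dependent. All we need to know about
their joint law is the following fact, in which $\WW$ is the Wiener
measure.

\begin{lem}\label{Lac}
Under \textup{H0--H3}, the law of $(T,B,\xi)$ is absolutely continuous
with respect to the $\sigma$-finite measure
\[
\mu=\mathrm dt\otimes\WW(\mathrm dw)\otimes\mathrm dz
\qquad\text{on }\ \mathcal S=\mathcal T\times\mathcal C([0,1])\times\R^K.
\]
\end{lem}

Let $i_k$ be the integer part of $nT_k$. Almost surely the $T_k$ are
irrational, so we may define $N^n=(N^{n,-},N^{n,+})\in\R^{2K}$ by
\begin{equation}\label{ENn}
N_k^{n,-}=\frac{B_{T_k}-B_{i_k/n}}{\sqrt{T_k-i_k/n}},\qquad
N_k^{n,+}=\frac{B_{(i_k+1)/n}-B_{T_k}}{\sqrt{(i_k+1)/n-T_k}}.
\end{equation}
Let $\Obs_n=\sigma(T,(X_{i/n})_{0\le i\le n})$. The next result takes the
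place of the LAMN expansions.

\begin{theo}\label{Tindep}
Suppose that \textup{H0--H3} hold. Let $V$ be a bounded random variable on
$\Omega$, let $g$ be a bounded Borel function on $\R^{2K}$, and let $H_n$
be $\Obs_n$-measurable with $|H_n|\le1$. Then
\[
\E\Bigl[V\,H_n\Bigl(g(N^n)-\int g\dd\gamma\Bigr)\Bigr]
\xrightarrow[n\to\infty]{}0 .
\]
\end{theo}

\begin{rem}\label{Rtight}
The choice $V=H_n=1$ shows that $N^n$ converges in law to $\gamma$. With
$H_n=1$ one gets a stable convergence, of the kind found in Lemma~6.2 of
Jacod and Protter \cite{JacPro}. What matters here is that $H_n$ may be
any function of the data, with no regularity.
\end{rem}

\section{Efficient estimators of the jumps}\label{SEff}

As in \cite{CDG}, a sequence of estimators is called \emph{efficient} when
its rescaled error converges in law to $Z$. Fix $\varpi\in(0,1/2)$. The
threshold estimator $\hJ$ of Mancini \cite{Mancini09} lists, in
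chronological order, the first $K$ increments $X_{(i+1)/n}-X_{i/n}$ of
absolute value at least $n^{-\varpi}$. It is completed by zeros if there
are fewer than $K$ of them.

\begin{prop}\label{Peff}
Under \textup{H0--H3}:
\begin{itemize}
\item[\textup{(i)}] the sequence $\hJ$ is efficient;
\item[\textup{(ii)}] a sequence of estimators $\tJ$ is efficient if and
only if $\sqrt n(\tJ-\hJ)\to0$ in probability.
\end{itemize}
\end{prop}

Part (i) is known, and Theorem~4.1 of \cite{CDG} proves it for continuous
coefficients. Part (ii) comes from the explicit form of the remainder in
\eqref{Esplit}. Neither part is needed for Theorem~\ref{Tconv}.

\section{Proof section}\label{SProofs}

Sections~\ref{SsIndep} and \ref{SsConv} make up the whole proof of
Theorem~\ref{Tconv}. The complements are proved in Section~\ref{SsComp}.

\subsection{Asymptotic independence: Proofs of Lemma~\ref{Lac} and
Theorem~\ref{Tindep}}\label{SsIndep}

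We use Girsanov's theorem in the following form (see \cite{KarShr},
Section~3.5). If $\alpha$ is a bounded progressively measurable process,
then $W+\int_0^\cdot\alpha_s\dd s$ is an $(\F_t)$-Brownian motion on
$[0,1]$ under some probability equivalent to $\PP$.

\begin{proof}[Proof of Lemma~\ref{Lac}]
For $m\ge1$, let $B^m=W+\int_0^\cdot\beta_s1_{\{|\beta_s|\le m\}}\dd s$.
Under a probability equivalent to $\PP$, the process $B^m$ is an
$(\F_t)$-Brownian motion. It is then independent of the $\F_0$-measurable
vector $(T,\Lambda)$, which still has a density. Hence $\mu(A)=0$ implies
$\PP((T,B^m,\Lambda)\in A)=0$. Each path of $X$ is bounded, hence so is
each path of $\beta$, and $B=B^m$ for some random $m$. Taking a union over
$m$, we see that the law of $(T,B,\Lambda)$ is absolutely continuous with
respect to $\mu$.

We now replace $\Lambda_k$ by $\xi_k$, successively for $k=1,\dots,K$. By
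\eqref{Eadd},
\[
X_{T_k-}=G(T_k,B_{T_k}+\xi_1+\dots+\xi_{k-1}).
\]
So the $k$th replacement is performed by the Borel map
$\Psi_k:\mathcal S\to\mathcal S$ which changes the coordinate $z_k$ of
$(t,w,z)$ into
\[
F\bigl(t_k,x+c(x,z_k)\bigr)-F(t_k,x),\qquad
\text{where }x=G(t_k,w_{t_k}+z_1+\dots+z_{k-1}),
\]
and leaves the other coordinates fixed. This expression is a
$\mathcal C^1$ function of $z_k$, with derivative
$\dot c(x,z_k)/a(t_k,x+c(x,z_k))\ne0$. It is thus a diffeomorphism of $\R$
onto an interval, and the preimage of a Lebesgue null set is null. By
Fubini's theorem, $\mu(A)=0$ implies $\mu(\Psi_k^{-1}(A))=0$. Each
replacement therefore preserves the absolute continuity with respect
to~$\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tindep}]
We may assume that $\int g\dd\gamma=0$ and $|g|\le1$.

\smallskip\noindent\emph{Step 1: reduction to a continuous density.}
For $(t,w,z)\in\mathcal S$, put
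\[
y^n(t,w,z)=\Bigl(w_{i/n}+\sum_{k=1}^Kz_k1_{\{t_k\le i/n\}}
\Bigr)_{0\le i\le n}.
\]
By \eqref{Eadd}, $y^n(T,B,\xi)=(F(i/n,X_{i/n}))_i$, and this vector
determines the data. So $H_n=h_n(T,y^n(T,B,\xi))$ almost surely, for a
Borel function $h_n$ with $|h_n|\le1$. We also write \eqref{ENn} as
$N^n=\nu^n(T,B)$. By Lemma~\ref{Lac}, the finite signed measure
$A\mapsto\E[V1_A(T,B,\xi)]$ has a density $D\in L^1(\mu)$, which does not
depend on $n$. Thus
\begin{equation}\label{EAn}
\begin{split}
\E[VH_ng(N^n)]&=\int_{\mathcal T}A_n(t)\dd t,\\
A_n(t)&=\iint D(t,w,z)\,h_n\bigl(t,y^n(t,w,z)\bigr)\,
g\bigl(\nu^n(t,w)\bigr)\dd z\,\WW(\mathrm dw).
\end{split}
\end{equation}
We claim that $\int_{\mathcal T}A_n(t)\dd t\to0$ for every
$D\in L^1(\mu)$. This integral is linear in $D$ and bounded in absolute
value by $\|D\|_{L^1(\mu)}$, so a dense set of functions $D$ suffices. The
Borel measure $\mu$ on the metric space $\mathcal S$ is finite on the sets
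where $z$ is bounded. We may therefore assume that $D$ is bounded and
continuous, and vanishes when $z\notin[-M,M]^K$, for some $M$. Then
$|A_n(t)|\le C:=(2M)^K\|D\|_\infty$, and it remains to prove that
$A_n(t)\to0$ for almost every $t$.

\smallskip\noindent\emph{Step 2: moving the noise into the jumps.}
Fix $t\in\mathcal T$ with irrational coordinates. In this step $i_k$ is
the integer part of $nt_k$, and $n$ is so large that the $i_k$ are
distinct. For a path $w$, set
\[
\delta^n_k=w_{(i_k+1)/n}-w_{i_k/n},\qquad
w^n_s=w_s-\sum_{k=1}^K\bigl(w_{s\wedge((i_k+1)/n)}
-w_{s\wedge(i_k/n)}\bigr).
\]
In words, $w^n$ is the path $w$ frozen during the $K$ intervals
$[i_k/n,(i_k+1)/n]$. It has three properties.
\begin{itemize}
\item[(a)] $y^n(t,w,z)=y^n(t,w^n,z+\delta^n)$. Indeed, at $s=i/n$ the
$k$th term of the last sum equals $\delta^n_k1_{\{t_k\le i/n\}}$.
\item[(b)] Under $\WW$, the vector $\nu^n(t,w)$ has law $\gamma$ and is
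independent of $w^n$. Indeed, $\nu^n(t,w)$ consists of normalized
increments over non-overlapping parts of these $K$ intervals, while $w^n$
only involves increments outside them.
\item[(c)] For each $w$, one has $\delta^n\to0$ and $w^n\to w$ uniformly,
because $w$ is uniformly continuous.
\end{itemize}
By (a) and the translation invariance of $\mathrm dz$,
\[
A_n(t)=\iint D(t,w,z-\delta^n)\,h_n\bigl(t,y^n(t,w^n,z)\bigr)\,
g\bigl(\nu^n(t,w)\bigr)\dd z\,\WW(\mathrm dw).
\]
On the other hand, integrating first in $w$ and using (b) with
$\int g\dd\gamma=0$,
\[
0=\iint D(t,w^n,z)\,h_n\bigl(t,y^n(t,w^n,z)\bigr)\,
g\bigl(\nu^n(t,w)\bigr)\dd z\,\WW(\mathrm dw).
\]
Subtracting, we get
\[
|A_n(t)|\le\int\Bigl(\int_{\R^K}
\bigl|D(t,w,z-\delta^n)-D(t,w^n,z)\bigr|\dd z\Bigr)\WW(\mathrm dw).
\]
Fix $w$. By (c) and the continuity of $D$, the inner integrand tends to
zero for each $z$. It is bounded, and for large $n$ it vanishes outside
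$[-M-1,M+1]^K$. So the inner integral tends to zero. As it never exceeds
$2C$, dominated convergence gives $A_n(t)\to0$.
\end{proof}

\subsection{Proof of the convolution theorem}\label{SsConv}

Set
\[
U^n_k=nT_k-i_k,\qquad \Delta^n_k=X_{(i_k+1)/n}-X_{i_k/n},\qquad
\Theta=\bigl(T,\Lambda,W,(X_{T_k-})_k,(X_{T_k})_k\bigr).
\]
The vectors $U^n$ and $\Delta^n$ are $\Obs_n$-measurable, and $\Theta$
takes its values in a Polish space. Formula \eqref{EZ} reads
$Z=\zeta(\Theta,U,N)$ for a continuous function $\zeta$.

\begin{proof}[Proof of Theorem~\ref{Tconv}]
\emph{Step 1: the noise term.}
Let $0\le s\le t\le1$, and let $x,x'$ range over a bounded interval. By
the mean value theorem,
\begin{equation}\label{Emvt}
x'-x=a(t,x'')\bigl(F(t,x')-F(t,x)\bigr)
=a(t,x'')\bigl(F(t,x')-F(s,x)\bigr)+O(t-s),
\end{equation}
where $x''$ lies between $x$ and $x'$, and the $O$ is uniform. Fix a path,
and take $n$ so large that the $i_k$ are distinct. We apply \eqref{Emvt}
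between $(i_k/n,X_{i_k/n})$ and $(T_k,X_{T_k-})$, and then between
$(T_k,X_{T_k})$ and $((i_k+1)/n,X_{(i_k+1)/n})$. By \eqref{Eadd}, the two
increments of $F$ are increments of $B$. Since $a$ is continuous and $X$
is c\`adl\`ag, almost surely
\begin{align*}
\sqrt n\,(X_{T_k-}-X_{i_k/n})
&=\bigl(a(T_k,X_{T_k-})+o(1)\bigr)\sqrt{U^n_k}\,N_k^{n,-}+o(1),\\
\sqrt n\,(X_{(i_k+1)/n}-X_{T_k})
&=\bigl(a(T_k,X_{T_k})+o(1)\bigr)\sqrt{1-U^n_k}\,N_k^{n,+}+o(1).
\end{align*}
The sequence $N^n$ is tight by Remark~\ref{Rtight}. Adding the two lines,
we obtain
\begin{equation}\label{Enoise}
\sqrt n(\Delta^n-J)=\zeta(\Theta,U^n,N^n)+o_{\PP}(1).
\end{equation}
In particular this sequence is tight. By \eqref{Esplit}, so is the
$\Obs_n$-measurable sequence
\[
R_n=\sqrt n(\tJ-\Delta^n).
\]

\smallskip\noindent\emph{Step 2: the joint limit.}
By Prokhorov's theorem, along a subsequence,
\[
(\Theta,U^n,N^n,R_n)\xrightarrow{\ \mathrm{law}\ }(\Theta^*,U^*,N^*,R^*),
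\]
where $\Theta^*$ has the law of $\Theta$. Let $v$, $h$, $g$ be continuous
functions bounded by $1$. We apply Theorem~\ref{Tindep} with
$V=v(\Theta)$ and $H_n=h(U^n,R_n)$, and pass to the limit:
\[
\E\bigl[v(\Theta^*)h(U^*,R^*)g(N^*)\bigr]
=\E\bigl[v(\Theta^*)h(U^*,R^*)\bigr]\int g\dd\gamma .
\]
So $N^*$ has law $\gamma$ and is independent of $(\Theta^*,U^*,R^*)$.

The vector $U^*$ is identified by the classical Fourier argument for
fractional parts (compare \cite{Tukey}). For
$m\in\mathbb Z^K\setminus\{0\}$, the Riemann--Lebesgue lemma gives
\[
\E\bigl[v(\Theta)\ee^{2\pi\ii\,m\cdot U^n}\bigr]
=\int_{\mathcal T}\ee^{2\pi\ii\,n\,m\cdot t}\,
\E[v(\Theta)\mid T=t]\,f_T(t)\dd t\longrightarrow0 .
\]
Hence $\E[v(\Theta^*)\ee^{2\pi\ii\,m\cdot U^*}]=0$. A finite signed
measure on $\R^K/\mathbb Z^K$ is determined by its Fourier coefficients,
so $U^*$ modulo $\mathbb Z^K$ is uniform and independent of $\Theta^*$. In
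particular $U^*$ almost surely avoids the boundary of $[0,1]^K$. It is
therefore uniform on $[0,1]^K$ and independent of $\Theta^*$.

Let $q(\Theta^*,U^*,\cdot)$ be a regular conditional law of $R^*$ given
$(\Theta^*,U^*)$. On $\widetilde\Omega\times\R^K$, let $\tR$ have the
conditional law $q(\Theta,U,\cdot)$ given $\F\vee\sigma(U,N)$. This kernel
does not involve $N$, so $N$ is independent of $\F\vee\sigma(U,\tR)$. By
the two preceding paragraphs, $(\Theta,U,N,\tR)$ has the law of
$(\Theta^*,U^*,N^*,R^*)$. Thus, along the subsequence,
\begin{equation}\label{Ejoint}
(\Theta,U^n,N^n,R_n)\xrightarrow{\ \mathrm{law}\ }(\Theta,U,N,\tR).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{Esplit}, \eqref{Enoise}, \eqref{Ejoint} and the continuity of
$\zeta$,
\[
\sqrt n(\tJ-J)=\zeta(\Theta,U^n,N^n)+R_n+o_{\PP}(1)
\xrightarrow{\ \mathrm{law}\ }Z+\tR
\]
along the subsequence. The whole sequence converges in law to $\tZ$, so
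$\tZ\eqlaw Z+\tR$.
\end{proof}

\subsection{Complements: Proofs of Proposition~\ref{Pfunc},
Corollary~\ref{Crandom} and Proposition~\ref{Peff}}\label{SsComp}

The expansion \eqref{Enoise} involves no estimator. The proof of
\eqref{Ejoint} applies to any tight sequence of $\Obs_n$-measurable
variables $R_n$ with values in a Polish space, and the extraction may
start from any given subsequence.

\begin{proof}[Proof of Proposition~\ref{Pfunc}]
Put $R_n=\sqrt n(\widetilde\Phi^n-\Phi(\Delta^n))$, which is
$\Obs_n$-measurable. By \eqref{Enoise} and the differentiability of
$\Phi$,
\[
\sqrt n\bigl(\widetilde\Phi^n-\Phi(J)\bigr)
=\nabla\Phi(J)\cdot\zeta(\Theta,U^n,N^n)+R_n+o_{\PP}(1).
\]
So $R_n$ is tight. Since $\nabla\Phi(J)$ is a continuous function of
$\Theta$, the result follows from \eqref{Ejoint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Crandom}]
Set $\Delta^n_k=0$ for $k>K$, and
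$R_n=\sqrt n(\tJ-\Delta^n)\in\R^{\mathbb N}$. When $\PP(K=\kappa)>0$, let
$\PP_\kappa=\PP(\,\cdot\mid K=\kappa)$. The sequence $\sqrt n(\tJ-J)$ is
tight under $\PP_\kappa$. The event $\{K=\kappa\}$ belongs to $\F_0$ and
depends only on the jump times. So, for $\kappa\ge1$, the setting of
Theorem~\ref{Tconv} and assumptions H0--H3 are valid under $\PP_\kappa$.
Hence \eqref{Enoise} holds, $R_n$ is tight, and \eqref{Ejoint} holds along
a subsequence, with a kernel $q_\kappa$. For $\kappa=0$ we have $Z=0$, and
we take for $q_0$ a limit point of the laws of $R_n$ under $\PP_0$.

By diagonal extraction, one subsequence serves for all $\kappa$. Draw
$\tR$ from $q_\kappa$ on the event $\{K=\kappa\}$. Then $N$ is independent
of $\F\vee\sigma(U,\tR)$. Along the subsequence, the law of
$\sqrt n(\tJ-J)$ given $K=\kappa$ converges to that of $Z+\tR$ given
$K=\kappa$. It remains to sum over $\kappa$ with the weights
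$\PP(K=\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Peff}]
(i) Almost surely, $B$ is H\"older continuous of every order less than
$1/2$, since $B-W$ is Lipschitz. By \eqref{Eadd} and \eqref{Emvt}, the
increments of $X$ over the sampling intervals without a jump are then
$o(n^{-\varpi})$, uniformly. Moreover $\Delta^n_k\to J_k$, and $J_k\ne0$
almost surely, because $\xi_k\ne0$ almost surely by Lemma~\ref{Lac}. Thus,
almost surely, $\hJ=\Delta^n$ for large $n$. By \eqref{Enoise} and
\eqref{Ejoint} with $R_n=0$, every subsequence of $\sqrt n(\hJ-J)$ has a
further subsequence which converges in law to $Z$. This proves (i).

(ii) The condition is sufficient by (i). Conversely, let $\tJ$ be
efficient and let $R_n=\sqrt n(\tJ-\Delta^n)$. From any subsequence, the
proof of Theorem~\ref{Tconv} extracts one along which $R_n$ converges in
law to some $\tR$, with $Z+\tR\eqlaw Z$. Put
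$\rho_k=U_k\,a(T_k,X_{T_k-})^2+(1-U_k)\,a(T_k,X_{T_k})^2$. We equate the
real parts of the two characteristic functions and integrate out $N$:
\[
\E\Bigl[\ee^{-\frac12\sum_ku_k^2\rho_k}
\bigl(1-\cos(u\cdot\tR)\bigr)\Bigr]=0,\qquad u\in\R^K.
\]
For each $u$, this forces $\ee^{\ii u\cdot\tR}=1$ almost surely. The
characteristic function of $\tR$ is thus equal to $1$, and $\tR=0$. Hence
$R_n\to0$ in probability, which is the claim because $\hJ=\Delta^n$ for
large $n$.
\end{proof}

\end{document}
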